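\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{que}[thm]{Question}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ulev}{ulev}
\DeclareMathOperator{\trdeg}{tr.deg}

\title{On chains of locally nilpotent derivations\\ of polynomial algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Local slice constructions and chains of commuting derivations produce new locally nilpotent derivations of the polynomial algebra in $n$ variables, keeping $n-2$ independent invariants at each step. We prove that for $n\geqslant 4$ no procedure of this kind can produce all of them. We construct derivations, with arbitrarily many moduli, that share at most $n-3$ independent invariants with any non-equivalent locally nilpotent derivation. For a derivation of rank $2$ in three variables, we find the exact length of the shortest chain of commuting derivations leading to it. This length is computed by a Euclidean algorithm and takes every value from $3$ on. This answers, for $n=3$, the three questions posed by Dasgupta and Gaifullin.

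\smallskip
\noindent
{\bf Keywords}. Polynomial ring, locally nilpotent derivation, local slice construction, commuting derivations, Danielewski surface, universal level.

\smallskip
\noindent
{\bf 2020 MSC}. Primary: 14R10, 14R20; Secondary: 13N15, 13A50.
\end{abstract}

\section{Introduction}

Throughout, $k$ is a field of characteristic zero with algebraic closure $\bar k$, and $k^{[n]}$ is the polynomial algebra in $n$ variables over $k$. A derivation is {\it locally nilpotent} (an LND) if every element is annihilated by one of its powers. The LNDs of $k^{[n]}$ correspond to actions of $\mathbb G_a$ on the affine space, and the kernel of an LND is the algebra of invariants of the action. Two LNDs are {\it equivalent} if they have the same kernel. An LND is {\it irreducible} if its image lies in no proper principal ideal. Its {\it rank} is $n$ minus the largest number of members of a coordinate system that it annihilates.

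Rentschler \cite{Re} described all LNDs of $k^{[2]}$. In three variables there are non-triangularizable LNDs \cite{B}, and even LNDs of rank $3$ \cite{F98}. Two iterative methods have been proposed for building them from partial derivatives. The first is Freudenburg's local slice construction \cite{F97}, which passes from a kernel $k[f,g]$ to a kernel $k[f,h]$. Freudenburg asked whether it yields every irreducible LND of $k^{[3]}$, see \cite[Chapter 5]{F}. The second, due to Dasgupta and Gaifullin \cite{DG}, uses chains in which consecutive LNDs commute. It yields all irreducible LNDs of rank at most $2$.

The two methods have a common feature, which makes sense for every $n$. Let us call two non-zero LNDs of $k^{[n]}$ {\it neighbours} if the intersection of their kernels has transcendence degree $n-2$. This is the largest value possible for non-equivalent LNDs. Each step of either method replaces an LND by an equivalent one or by a neighbour. The most generous form of Freudenburg's question in $n$ variables is therefore whether every non-zero LND can be joined to a partial derivative by such steps.

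Our main result is a negative answer for every $n\geqslant 4$: {\it there exists an LND of $k^{[n]}$ that has no neighbours at all} (Theorem \ref{main}). In particular, it commutes with no non-equivalent LND. Our examples are given by an explicit formula and come in families with arbitrarily many moduli (Corollary \ref{moduli}). By contrast, the rank $3$ examples in \cite{F98,F97,DG} all have neighbours by construction. The idea comes from Freudenburg's example \cite{F98}, which can be obtained by conjugating a linear derivation on binary quadratic forms by a birational exponential. We do the same with binary cubics, and combine the resulting degenerate fibres with Daigle's theorems on Danielewski surfaces \cite{D03,D08}. The theorem says nothing about Freudenburg's original question for $n=3$, and we do not obtain a classification of LNDs in any dimension.

Our second result concerns the length of the chains in three variables. For an irreducible LND $D$ of rank $2$, the {\it universal level} $\ulev(D)$ is the length of the shortest chain of commuting LNDs from a pair of partial derivatives to $D$. It equals $3$ exactly when $D$ is triangularizable \cite[Theorem 3.20]{DG}, a property for which there is a criterion \cite{D96} and an algorithm \cite{BEE}. The largest value established in \cite{DG} is $4$. That paper asks whether larger values occur, whether the universal level is computable, and whether a specific candidate has universal level $5$ \cite[Questions 3.22, 3.23 and 4.17]{DG}. We give an exact formula for the universal level (Theorem \ref{level}) and deduce that, for $n=3$, the answer to all three questions is yes (Corollaries \ref{algorithm} and \ref{values}).

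Sections \ref{rank2} and \ref{rank4} can be read independently.

\section{Preliminaries}

We use the following standard facts about a non-zero LND $D$ of a $k$-domain $B$, see \cite[Chapter 1]{F}. The kernel of $D$ is factorially closed and algebraically closed in $B$, and $B$ has transcendence degree $1$ over it. If $b$ divides $D(b)$, then $D(b)=0$. If $D(s)=1$, then $B=(\Ker D)[s]$ (the Slice Theorem). One may localize $D$ at non-zero elements of its kernel. If $B$ is finitely generated and graded, then the top homogeneous component of $D$ is again an LND.

\smallskip
\noindent
We need two classical theorems, due to Rentschler \cite{Re} and to Abhyankar and Moh \cite{AM}.

\begin{thm}\label{classical}
Let $\kappa$ be a field of characteristic zero.
\begin{enumerate}
\item[\rm (i)] The kernel of a non-zero LND of $\kappa^{[2]}$ is generated by a variable of $\kappa^{[2]}$.
\item[\rm (ii)] If two non-constant polynomials generate $\kappa^{[1]}$, then the degree of one of them divides the degree of the other.
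\end{enumerate}
\end{thm}

\noindent
For polynomials in $y,z$ we write $\Jac(f,g)=f_yg_z-f_zg_y$ and $D_f=\Jac(f,\cdot)$. The next statement is contained in a theorem of Daigle and Freudenburg \cite[Theorem 2.4]{DF}.

\begin{thm}\label{df}
Let $R$ be a UFD containing $\mathbb Q$, with field of fractions $K$. Up to units, the irreducible $R$-linear LNDs of $R[y,z]$ are the derivations $D_f$, where $f\in R[y,z]$ is a variable of $K[y,z]$ with $\gcd(f_y,f_z)=1$. For such $f$ we have $\Ker D_f=R[f]$.
\end{thm}

\noindent
Finally, we combine two theorems of Daigle. The first assertion below is from \cite{D08}, and the second is the transitivity theorem of \cite{D03}.

\begin{thm}\label{daigle}
Let $S$ be a localization of $k^{[n]}$ and let $L\subset S$ be a field with $\trdeg_LS=2$. Suppose that $L$ is the intersection of the kernels of all LNDs of $S$. Then
$$S\cong L[s_1,s_2,r]/(s_1s_2-\varphi(r))$$
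for a non-constant polynomial $\varphi$ over $L$. Given a non-zero LND of $S$, the isomorphism can be chosen so that its kernel is $L[s_1]$.
\end{thm}

\section{Rank $\mathbf 2$ derivations}\label{rank2}

In this section $R=k[x]$, $K=k(x)$ and $B=R[y,z]$. For a prime $p$ of $R$ we put $\kappa=R/pR$ and denote reduction modulo $p$ by a bar.

\begin{defn}
A {\it generic variable} is an element $f\in B$ which is a variable of $K[y,z]$ and is non-constant modulo every prime of $R$. Generic variables $f,g$ are {\it adjacent} if $K[f,g]=K[y,z]$. In that case $\Jac(f,g)\in R\setminus\{0\}$.
\end{defn}

By Theorem \ref{df}, the irreducible LNDs of $B$ annihilating $x$ are, up to scalars, the derivations $D_f$ with $f$ a generic variable. The derivations $D_f$ and $D_g$ commute and are non-equivalent if and only if $f$ and $g$ are adjacent. Indeed, if they commute and are non-equivalent, then $D_f$ restricts to a non-zero LND of $K[g]$. So $D_f(g)\in K^*$, and the Slice Theorem applies. Conversely, if $f$ and $g$ are adjacent, then $D_f$ and $D_g$ are $K$-multiples of the two partial derivatives of $K[f,g]$.

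The chains of \cite{DG} are sequences $\partial_1=\partial/\partial y$, $\partial_2=\partial/\partial z,\ldots,\partial_l$ of irreducible $R$-linear LNDs such that
$$\alpha_i\partial_i=\sigma_i\partial_{i-1}+\beta_i\partial_{i-2},\qquad \alpha_i,\beta_i\in R\setminus\{0\},\quad \sigma_i\in\Ker\partial_{i-1}.$$
These relations imply that consecutive members commute and are non-equivalent, and the converse is \cite[Corollary 3.6]{DG}. By \cite[Proposition 4.6]{DG}, the universal level is the least length of such a chain over all coordinate systems containing $x$. Thus $\ulev(D_f)$ {\it is the least $l$ for which there is a sequence $g_1,\ldots,g_l=f$ of generic variables with consecutive members adjacent and $R[g_1,g_2]=B$}.

\subsection{One prime}

Fix a prime $p$ of $R$, and let $f$ be a generic variable. The reduction $\Jac(\bar f,\cdot)$ of $D_f$ is a non-zero LND of $\kappa[y,z]$. Its kernel is $\kappa[\lambda]$ for a variable $\lambda$, and it contains $\bar f$. We put
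$$d_p(f)=\deg_\lambda\bar f\geqslant 1.$$

The divisibility in the next lemma is close to Sathaye's work on planes over a discrete valuation ring \cite{S}. The proof uses an idea of Lamy and V\'en\'ereau \cite{LV}: a relation between leading terms is annihilated by an LND.

\begin{lem}\label{divide}
Let $f$ and $g$ be adjacent.
\begin{enumerate}
\item[\rm (i)] If $p\nmid\Jac(f,g)$, then $d_p(f)=d_p(g)=1$.
\item[\rm (ii)] If $p\mid\Jac(f,g)$, then $f$ and $g$ determine the same subalgebra $\kappa[\lambda]$, and one of the numbers $d_p(f),d_p(g)$ divides the other.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\bar f=F(\lambda)$. Then $\Jac(\bar f,\bar g)=F'(\lambda)\Jac(\lambda,\bar g)$. In case (i) this is a non-zero constant, so $d_p(f)=1$, and likewise $d_p(g)=1$. In case (ii) it vanishes, so $\bar g\in\kappa[\lambda]$.

It remains to prove the divisibility. Let $O=R_{(p)}$, and choose $\partial\in\{\partial/\partial y,\partial/\partial z\}$ with $\partial\bar f\neq0$. Let $m$ be the least integer such that $E=p^m\partial$ maps $O[f,g]$ into itself. Then $m\geqslant0$, since otherwise $\partial f\in pO[y,z]$. Hence $E$ preserves $O[y,z]$, and so it preserves the ideal $O[f,g]\cap pO[y,z]$.

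By minimality of $m$, the derivation $E$ induces a non-zero LND $\bar E$ of $O[f,g]/(p)=\kappa^{[2]}$. We have just seen that $\bar E$ preserves the kernel of the map $O[f,g]/(p)\to\kappa[\lambda]$. This kernel is a prime ideal $(\Phi)$ of height one, so $\bar E(\Phi)=0$. By Theorem \ref{classical}(i), $\Phi$ is a polynomial in a variable $\psi$. The image of $\psi$ in $\kappa[\lambda]$ is then algebraic over $\kappa$, so it is a constant $e$. Therefore $(\Phi)=(\psi-e)$ and $\kappa[\bar f,\bar g]=\kappa[\mu]$ for some $\mu\in\kappa[\lambda]$. Now apply Theorem \ref{classical}(ii) to $\kappa[\mu]$.
\end{proof}

We next attach to $f$ a number which counts characteristic pairs of a generalized Puiseux expansion. Choose a root $x_0\in\bar k$ of $p$ and put $\pi=x-x_0$. Consider the ring
$$\Lambda=\bar k((t^{-1}))[[\pi]]\supset R[t].$$
If $\pi^i$ is the lowest power of $\pi$ in $u\in\Lambda$ and its coefficient has degree $j$ in $t$, put $\nu(u)=(i,-j)$. This is a valuation with values in the lexicographically ordered group $\mathbb Z^2$. It extends to the field $\Lambda[1/\pi]$, which contains $K$. As usual, $\nu(0)=\infty$.

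For each $\eta$ with $\nu(\eta)=(0,-1)$, the substitution $t\mapsto\eta$ is a $\bar k[[\pi]]$-automorphism of $\Lambda$ preserving $\nu$. These automorphisms form a group $\mathcal G$, which acts simply transitively on the set of such $\eta$. The {\it multiplier} of $\sigma\in\mathcal G$ is the coefficient of $t$ in $\sigma(t)$ modulo $\pi$. It defines a homomorphism $\mathcal G\to\bar k^*$. If $\sigma$ has multiplier $\zeta$ and $\nu(u)=(0,-j)$ with $j\neq0$, then
\begin{align}
\nu(\sigma u-u)&=\nu(u) &&\text{if }\zeta^j\neq1,\label{est1}\\
\nu(\sigma u-u)&=\nu(u)+\epsilon(\sigma) &&\text{if }\zeta=1,\label{est2}
\end{align}
where $\epsilon(\sigma)=\nu(\sigma(t)/t-1)>0$. Formula \eqref{est1} is seen on leading terms. For \eqref{est2}, write $\sigma(t)=t(1+e)$ and use Taylor's formula $\sigma u-u=\sum_{i\geqslant1}e^it^iu^{(i)}/i!$. Here $\nu(t^iu^{(i)})\geqslant\nu(u)$, with equality for $i=1$ because $j\neq 0$. So the first term has the smallest value.

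For each subalgebra $\kappa[\lambda]\subset\kappa[y,z]$ generated by a variable, fix once and for all an $R$-homomorphism $\iota\colon B\to R[t]$ whose reduction sends $\lambda$ to $t$. Let $f$ be a generic variable with $\bar f\in\kappa[\lambda]$, and let $d=d_p(f)$. We omit $\iota$ from the notation, so that $\nu(f)=(0,-d)$. By Hensel's lemma, $f=\eta^d$ in $\Lambda$ for some $\eta$ with $\nu(\eta)=(0,-1)$. For $\zeta^d=1$, let $\sigma_{f,\zeta}\in\mathcal G$ be the automorphism with $\eta\mapsto\zeta\eta$. It fixes $f$ and has multiplier $\zeta$. Put
$$\omega_f(\zeta)=\nu(\sigma_{f,\zeta}\,g-g)+\nu(f)-\nu(\Jac(f,g)),$$
where $g$ is adjacent to $f$. This does not depend on $g$. Indeed, any other choice has the form $\alpha g+Q(f)$ with $\alpha\in K^*$ and $Q\in K^{[1]}$, and this change multiplies both $\sigma_{f,\zeta}\,g-g$ and $\Jac(f,g)$ by $\alpha$.

\begin{defn}
The {\it height} $h_p(f)$ is the number of distinct values of $\omega_f(\zeta)$, where $\zeta^{d_p(f)}=1$ and $\zeta\neq1$.
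\end{defn}

\noindent
Clearly $h_p(f)=0$ if and only if $d_p(f)=1$. The next lemma is a version of the inversion formula for characteristic pairs \cite{Ab}.

\begin{lem}\label{height}
Let $f$ and $g$ be adjacent. If $d_p(f)=d_p(g)$, then $h_p(f)=h_p(g)$. If $d_p(f)>d_p(g)$, then $h_p(f)=h_p(g)+1$.
\end{lem}

\begin{proof}
By Lemma \ref{divide} we may assume that $p\mid\Jac(f,g)$. Then the same $\iota$ serves for $f$ and $g$, and $d_p(g)$ divides $d_p(f)$. Put
$$\gamma=\nu(f)+\nu(g)-\nu(\Jac(f,g)).$$

Suppose that $\zeta^{d_p(g)}=1$. The automorphism $\tau=\sigma_{g,\zeta}^{-1}\sigma_{f,\zeta}$ has multiplier $1$, and
$$\sigma_{f,\zeta}\,g-g=\sigma_{g,\zeta}(\tau g-g),\qquad f-\sigma_{g,\zeta}f=\sigma_{g,\zeta}(\tau f-f).$$
By \eqref{est2} we get $\omega_f(\zeta)=\gamma+\epsilon(\tau)=\omega_g(\zeta)$, and this value is greater than $\gamma$.

If $\zeta^{d_p(f)}=1$ but $\zeta^{d_p(g)}\neq1$, then $\omega_f(\zeta)=\gamma$ by \eqref{est1}. Such $\zeta$ exist exactly when $d_p(f)>d_p(g)$, and then they contribute exactly one new value.
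\end{proof}

\subsection{The universal level}

A {\it reduction} of a generic variable $f$ is a generic variable $g$ adjacent to $f$ such that $d_p(g)<d_p(f)$ for every prime $p$ dividing $\Jac(f,g)$.

\begin{lem}\label{reduction}
Every generic variable has a reduction.
\end{lem}

\begin{proof}
Take any $g\in B$ with $K[f,g]=K[y,z]$. If $\bar g\in\kappa[\bar f]$ for some prime $p$ dividing $\Jac(f,g)$, replace $g$ by $(g-Q(f))/p\in B$ for a suitable $Q\in R^{[1]}$. This divides the Jacobian by $p$. So after finitely many steps $\bar g\notin\kappa[\bar f]$ for every $p$ dividing $\Jac(f,g)$.

For each such $p$ we have $\bar g\in\kappa[\lambda]$. By cancelling leading terms we find $Q_p\in\kappa^{[1]}$ such that $\deg_\lambda(\bar g-Q_p(\bar f))$ is not a multiple of $d_p(f)$. By the Chinese Remainder Theorem there is $Q\in R^{[1]}$ reducing to every $Q_p$. Replace $g$ by $g-Q(f)$, which does not change the Jacobian. Now $g$ is non-constant modulo the primes dividing $\Jac(f,g)$, and automatically modulo all other primes. So $g$ is a generic variable, and it is a reduction of $f$ by Lemma \ref{divide}(ii).
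\end{proof}

\begin{thm}\label{level}
Let $f$ be a generic variable such that $D_f$ has rank $2$. Let $f_0=f,f_1,f_2,\ldots$ be any sequence in which $f_{i+1}$ is a reduction of $f_i$. Then there is a least index $N$ with $\Jac(f_N,f_{N+1})\in k^*$, and
$$\ulev(D_f)=N+2=\max_p h_p(f)+2.$$
\end{thm}

\begin{proof}
By Lemma \ref{divide}(i), $h_p(f)=0$ for almost all $p$. Put $M=\max_ph_p(f)$. Lemmas \ref{divide}(i) and \ref{height} give
$$h_p(f_{i+1})=\max\{h_p(f_i)-1,0\}$$
for all $p$. By Lemma \ref{divide}(i) and the definition of a reduction, $p$ divides $\Jac(f_i,f_{i+1})$ if and only if $h_p(f_i)>0$. Hence $N$ exists and equals $M$.

By the Slice Theorem, $B=R[f_N,f_{N+1}]$. So the sequence $f_{N+1},f_N,\ldots,f_0$ shows that $\ulev(D_f)\leqslant N+2$.

Conversely, let $g_1,\ldots,g_l=f$ be any sequence with consecutive members adjacent and $R[g_1,g_2]=B$. Here $l\geqslant3$, because $D_f$ has rank $2$. We have $h_p(g_2)=0$, and by Lemma \ref{height} the height grows by at most $1$ at each step. Therefore $l-2\geqslant h_p(f)$ for every $p$.
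\end{proof}

\noindent
The proof of Lemma \ref{reduction} is constructive. It starts from a complement of $f$ in $K[y,z]$, which is found by the usual algorithm for plane automorphisms. This answers \cite[Question 3.23]{DG} for $n=3$.

\begin{cor}\label{algorithm}
Let $k$ be a field in which one can compute and factor polynomials, for instance a number field. Then there is an algorithm which computes the universal level of a given irreducible rank $2$ LND of $k[x,y,z]$ annihilating $x$.
\end{cor}

\begin{cor}\label{values}
Put $g_1=z$, $g_2=y$ and $g_{i+1}=xg_{i-1}-g_i^2$. For every $l\geqslant3$, the derivation $D_{g_l}$ is an irreducible LND of rank $2$ with $\ulev(D_{g_l})=l$.
\end{cor}

\begin{proof}
We have $K[g_i,g_{i+1}]=K[y,z]$ and $\Jac(g_i,g_{i+1})=\pm x^{i-1}$. Also $g_i\equiv\pm y^{2^{i-2}}$ modulo $x$ for $i\geqslant2$. So the $g_i$ are generic variables, $h_p(g_l)=0$ for $p\neq x$, and $h_x(g_l)=l-2$ by Lemma \ref{height}. The irreducible derivation $D_{g_l}$ vanishes along the line $x=y=0$. Hence it is not a partial derivative in any coordinate system, and its rank is $2$. Now apply Theorem \ref{level}.
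\end{proof}

\begin{rem}
Corollary \ref{values} answers \cite[Question 3.22]{DG}. The automorphism $\varphi$ of \cite[Question 4.17]{DG} is $(y,z)\mapsto(g_5,g_4)$. By \cite[Theorem 4.9]{DG} its complexity equals $\ulev(D_{g_5})-2=3$, as that question suggests.
\end{rem}

\section{Rank $\mathbf 4$ derivations}\label{rank4}

Let $n\geqslant4$ and $B=k[a,b,c,d,w_1,\ldots,w_{n-4}]$. Consider the linear derivations
$$U=a\frac{\partial}{\partial b}+2b\frac{\partial}{\partial c}+3c\frac{\partial}{\partial d},\qquad
U'=3b\frac{\partial}{\partial a}+2c\frac{\partial}{\partial b}+d\frac{\partial}{\partial c},$$
$$H=[U,U']=3a\frac{\partial}{\partial a}+b\frac{\partial}{\partial b}-c\frac{\partial}{\partial c}-3d\frac{\partial}{\partial d}.$$
They give the action of $\mathfrak{sl}_2$ on binary cubics. Put
\begin{gather*}
u=ac-b^2,\qquad v=a^2d-3abc+2b^3,\\
u'=bd-c^2,\qquad v'=ad^2-3bcd+2c^3,\\
\delta=a^2d^2-6abcd+4ac^3+4b^3d-3b^2c^2,
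\end{gather*}
and $P=k[\delta,w_1,\ldots,w_{n-4}]$. By the classical theory of the binary cubic, see \cite{Ol},
$$\Ker U=P[a,u,v],\qquad \Ker U'=P[d,u',v'],\qquad \Ker U\cap\Ker U'=P,$$
and $v'^2+4u'^3=\delta d^2$. In particular $P$ is factorially closed in $B$, so $\delta-\gamma$ is prime in $B$ for every $\gamma\in k$.

Fix a finite set $\Gamma\subset k$ with $0\in\Gamma$ and $|\Gamma|\geqslant2$, and put
$$q=\prod_{\gamma\in\Gamma}(\delta-\gamma)\cdot\prod_{i=1}^{n-4}w_i(w_i-1).$$
Our derivation is
\begin{equation}\label{Delta}
\Delta=\Delta_\Gamma=q^2U'+q(aH-3bU)-4a^2U.
\end{equation}

Let $\xi=(a/q)U$. This is an LND of $B[1/q]$, and the automorphism $\varepsilon=\exp\xi$ fixes $P$. Since $[H,U]=2U$, we have
$$[\xi,U']=\frac{aH-3bU}{q},\qquad [\xi,[\xi,U']]=-\frac{8a^2}{q^2}U,$$
and the next bracket is zero. Hence $\Delta=q^2\,\varepsilon U'\varepsilon^{-1}$, so $\Delta$ is an LND of $B$. Let $A=\Ker\Delta$ and put
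$$X=q^3\varepsilon(d),\qquad Y=q^2\varepsilon(u'),\qquad Z=q^3\varepsilon(v').$$
Since $U^3(d)=6a$, $U^2(u')=2u$ and $U^3(v')=-6v$, these elements lie in $B$, hence in $A$, and
\begin{equation}\label{modq}
X\equiv a^4,\qquad Y\equiv a^2u,\qquad Z\equiv-a^3v\pmod q.
\end{equation}
They satisfy $Z^2+4Y^3=\delta X^2$.

\begin{prop}\label{kernel}
We have $A=P[X,Y,Z]$, with the single relation $Z^2+4Y^3=\delta X^2$. The derivation $\Delta$ is irreducible and has rank $4$.
\end{prop}

\begin{proof}
Let $A_0=P[X,Y,Z]$. Then $A[1/q]=\varepsilon\big((\Ker U')[1/q]\big)=A_0[1/q]$. So to prove that $A=A_0$ it suffices to check that $A_0\cap pB=pA_0$ for each prime factor $p$ of $q$.

The ring $A_0/pA_0$ is a quotient of the algebra over $P/pP$ with three generators and the relation $Z^2+4Y^3=\delta X^2$. That algebra is a domain of dimension $n-2$. By \eqref{modq}, its image in $B/pB$ contains $P/pP$ and the classes of $a^4$ and $a^2u$. These two classes are algebraically independent over $P/pP$, because $\delta$ involves $d$ while $a$ and $u$ do not. So the image also has dimension $n-2$, and $A_0/pA_0\to B/pB$ is injective. Thus $A=A_0$. There is no further relation, as $\trdeg A=n-1$.

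Since $U'$ is irreducible, a prime dividing the image of $\Delta$ would divide $q$. But $\Delta\equiv-4a^2U$ modulo $q$, so $\Delta$ is irreducible.

Finally, $\delta$ divides $q$. So by \eqref{modq} the differentials of $\delta,X,Y,Z$ vanish at the origin. Hence $A$ contains at most $n-4$ members of a coordinate system, and it does contain $w_1,\ldots,w_{n-4}$.
\end{proof}

Every prime $p$ of $A$ remains prime in $B$, and $A/pA\subset B/pB$. Let us call $p$ {\it degenerate} if $\Frac(A/pA)$ is not algebraically closed in $\Frac(B/pB)$.

\begin{lem}\label{degenerate}
The degenerate primes of $A$ are exactly the prime factors of $q$.
\end{lem}

\begin{proof}
Let $p\mid q$. Give $a,b,c,d$ the weights $3,1,-1,-3$, and give each $w_i$ the weight $0$. Then $p$ is homogeneous, so $B/pB$ is a graded domain. By Proposition \ref{kernel} and \eqref{modq}, the subring $A/pA$ is generated by homogeneous elements of weights $0$, $8$ and $12$. These weights are divisible by $4$, whereas the class of $a$ is non-zero of weight $3$. Hence this class does not lie in $\Frac(A/pA)$. It is algebraic over that field, because $a^4\equiv X$.

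Let $p\nmid q$. From $U'(c)=d$ and $U'(ad-bc)=2u'$ we see that the image of $\Delta$ on $B[1/q]$ contains $\varepsilon(d)$ and $\varepsilon(u')$. These are coprime elements of $A[1/q]$. So $\Delta$ has a slice in $B\otimes_AA_{(p)}$, and $\Frac(B/pB)$ is purely transcendental over $\Frac(A/pA)$.
\end{proof}

\noindent
The next lemma is the point where binary cubics behave differently from binary quadratic forms.

\begin{lem}\label{rigid}
The algebra $A$ has no non-zero LND annihilating $P$.
\end{lem}

\begin{proof}
Let $F=\Frac P$. Such an LND would extend to
$$T=F[X,Y,Z]/(Z^2-\delta X^2+4Y^3).$$
Grade $T$ by $\deg X=\deg Z=3$ and $\deg Y=2$. Passing to the top component, we get a non-zero homogeneous LND $\partial$ of $T$. Extend it to the domain $\bar T=T\otimes_F\bar F$. In $\bar T$ we have $-4Y^3=\ell_+\ell_-$, where $\ell_\pm=Z\pm\sqrt\delta\,X$.

The kernel of $\partial$ contains a non-zero homogeneous element of positive degree. The ring $\bar T$ is free over $\bar F[X,Z]$ with basis $1,Y,Y^2$, and the degrees of these elements are distinct modulo $3$. So every homogeneous element is a product of a power of $Y$ and linear forms in $X,Z$. If $\partial(Y)=0$, then $\partial(\ell_\pm)=0$ and $\partial=0$. Hence $\partial$ annihilates a non-zero linear form $\ell$.

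It cannot annihilate two independent linear forms. As $\partial$ is defined over $F$, we may therefore take $\ell$ with coefficients in $F$. Since $\delta$ is not a square in $F$, the form $\ell$ is proportional to neither $\ell_+$ nor $\ell_-$. Complete $\ell$ to a basis $\ell,m$ of the linear forms, and invert the non-zero elements of $\bar F[\ell]$. We obtain a non-zero LND on the curve
$$4Y^3+Q(m)=0$$
over $\bar F(\ell)$, where $Q=\ell_+\ell_-$ is a quadratic polynomial in $m$ with distinct roots. This curve has genus $1$, while a curve with a non-zero LND is an affine line. This is a contradiction.
\end{proof}

\noindent
We can now prove the main result.

\begin{thm}\label{main}
Let $n\geqslant4$, and let $\Delta$ be the LND \eqref{Delta} of $B=k^{[n]}$. For every non-zero LND $E$ of $B$ which is not equivalent to $\Delta$,
$$\trdeg_k(\Ker\Delta\cap\Ker E)\leqslant n-3.$$
In other words, $\Delta$ has no neighbours.
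\end{thm}

\begin{proof}
Let $C=A\cap\Ker E$. It is a factorially closed subalgebra of $B$. The two kernels are distinct and algebraically closed in $B$, so $\trdeg_kC\leqslant n-2$. Suppose that equality holds.

Put $L=\Frac C$, $S=B\otimes_CL$ and $A_L=A\otimes_CL$. The derivations $\Delta$ and $E$ extend to LNDs of $S$ whose kernels intersect in $L$, and every LND of $S$ annihilates the field $L$. By Theorem \ref{daigle},
$$S=L[s_1,s_2,r]/(s_1s_2-\varphi(r)),\qquad A_L=L[s_1].$$

Let $p$ be a prime factor of $q$ with $p\notin C$. As $C$ is factorially closed, $p$ divides no non-zero element of $C$. So $p$ is prime in $A_L$ and in $S$, and the fraction fields of $A/pA$ and $B/pB$ are unchanged by the localization. Suppose that $p$ is not associate to $s_1$. Then $s_1$ is invertible modulo $p$, and $S/pS=(A_L/pA_L)[r]$ is a polynomial ring over the field $A_L/pA_L$. This is impossible, since $p$ is degenerate by Lemma \ref{degenerate}. Thus $p$ is associate to $s_1$. It follows that at most one prime factor of $q$ lies outside $C$.

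If $\delta\notin C$, then all the factors $\delta-\gamma$ lie outside $C$, and there are at least two of them. If $w_i\notin C$, then both $w_i$ and $w_i-1$ lie outside $C$. Therefore $P\subset C$.

Now $\partial/\partial s_1$ is a non-zero LND of $A_L=L[s_1]$. Since $A$ is finitely generated, a multiple of it by a non-zero element of $C$ restricts to a non-zero LND of $A$. This LND annihilates $C$, and hence $P$. This contradicts Lemma \ref{rigid}.
\end{proof}

\noindent
The bound is attained for $E=U$, since $P\subset\Ker\Delta\cap\Ker U$ and $\trdeg_kP=n-3$.

\begin{cor}\label{chains}
Let $D_1,\ldots,D_l$ be non-zero LNDs of $B$ such that any two consecutive ones commute or have $n-2$ algebraically independent common invariants. If one of them is equivalent to $\Delta$, then all of them are. In particular, no such chain joins $\Delta$ to a partial derivative, or to any LND of rank at most $3$.
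\end{cor}

\begin{proof}
Suppose that $D$ and $E$ are non-zero, commute and are non-equivalent. Then $E$ restricts to a non-zero LND of $\Ker D$, whose kernel has transcendence degree $n-2$. So in both cases consecutive members of the chain are equivalent or are neighbours. Both relations depend only on the kernels, so Theorem \ref{main} applies. The last assertion holds because $\Delta$ has rank $4$.
\end{proof}

\begin{cor}\label{moduli}
Let $|\Gamma|\geqslant3$. If an automorphism of $B$ maps $\Ker\Delta_\Gamma$ onto $\Ker\Delta_{\Gamma'}$, then an affine transformation of the line maps $\Gamma$ onto $\Gamma'$. Thus the derivations $\Delta_\Gamma$ with $|\Gamma|=m$ depend on at least $m-2$ parameters up to conjugation and equivalence.
\end{cor}

\begin{proof}
Such an automorphism $\sigma$ takes degenerate primes to degenerate primes. By Lemma \ref{degenerate}, these fall into groups according to the subalgebra they generate, which is $k[\delta]$ or one of the $k[w_i]$. Only the first group can have more than two members. Hence $\sigma(\delta)=\alpha\delta+\beta$ with $\alpha\in k^*$ and $\beta\in k$, and the map $\gamma\mapsto(\gamma-\beta)/\alpha$ takes $\Gamma$ onto $\Gamma'$.
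\end{proof}

\begin{rem}
By Proposition \ref{kernel}, the kernel of $\Delta$ is isomorphic to the kernel of the linear derivation $U$. The derivation $U$ has neighbours, for instance $\partial/\partial d$. So the absence of neighbours cannot be read off from the isomorphism class of the kernel.
\end{rem}

\noindent
For $n=4$, our derivation still shares the invariant $\delta$ with $U$. This suggests the following question.

\begin{que}
Is there a non-zero LND of $k^{[4]}$ that has no non-constant invariant in common with any non-zero LND not equivalent to it?
\end{que}

{\small
\begin{thebibliography}{99}

\bibitem{Ab} S.~S.~Abhyankar, {\it Inversion and invariance of characteristic pairs}, Amer. J. Math. 89 (1967), 363--372.

\bibitem{AM} S.~S.~Abhyankar and T.~T.~Moh, {\it Embeddings of the line in the plane}, J. Reine Angew. Math. 276 (1975), 148--166.

\bibitem{BEE} M.~A.~Barkatou, H.~El Houari and M.~El Kahoui, {\it Triangulable locally nilpotent derivations in dimension three}, arXiv:0705.2492.

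\bibitem{B} H.~Bass, {\it A non-triangular action of $\mathbb G_a$ on $\mathbb A^3$}, J. Pure Appl. Algebra 33 (1984), 1--5.

\bibitem{D96} D.~Daigle, {\it A necessary and sufficient condition for triangulability of derivations of $k[X,Y,Z]$}, J. Pure Appl. Algebra 113 (1996), 297--305.

\bibitem{D03} D.~Daigle, {\it On locally nilpotent derivations of $k[X_1,X_2,Y]/(\varphi(Y)-X_1X_2)$}, J. Pure Appl. Algebra 181 (2003), 181--208.

\bibitem{D08} D.~Daigle, {\it Affine surfaces with trivial Makar-Limanov invariant}, J. Algebra 319 (2008), 3100--3111; arXiv:0705.0334.

\bibitem{DF} D.~Daigle and G.~Freudenburg, {\it Locally nilpotent derivations over a UFD and an application to rank two locally nilpotent derivations of $k[X_1,\ldots,X_n]$}, J. Algebra 204 (1998), 353--371.

\bibitem{DG} N.~Dasgupta and S.~Gaifullin, {\it On locally nilpotent derivations of polynomial algebra in three variables}, arXiv:2306.00510.

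\bibitem{F97} G.~Freudenburg, {\it Local slice constructions in $k[X,Y,Z]$}, Osaka J. Math. 34 (1997), 757--767.

\bibitem{F98} G.~Freudenburg, {\it Actions of $\mathbb G_a$ on $\mathbb A^3$ defined by homogeneous derivations}, J. Pure Appl. Algebra 126 (1998), 169--181.

\bibitem{F} G.~Freudenburg, {\it Algebraic Theory of Locally Nilpotent Derivations}, 2nd ed., Encyclopaedia Math. Sci. 136, Springer, 2017.

\bibitem{LV} S.~Lamy and S.~V\'en\'ereau, {\it Relations between the leading terms of a polynomial automorphism}, J. Algebra 322 (2009), 1590--1607.

\bibitem{Ol} P.~J.~Olver, {\it Classical Invariant Theory}, London Math. Soc. Student Texts 44, Cambridge University Press, 1999.

\bibitem{Re} R.~Rentschler, {\it Op\'erations du groupe additif sur le plan affine}, C. R. Acad. Sci. Paris 267 (1968), 384--387.

\bibitem{S} A.~Sathaye, {\it Polynomial ring in two variables over a D.V.R.: a criterion}, Invent. Math. 74 (1983), 159--168.

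\end{thebibliography}
}

\end{document}
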